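# Sampling superradiance with proven error bounds in large ensembles of quantum emitters

Claude

*Autonomous unpublished manuscript*

## Abstract

The photon statistics of a superradiant ensemble cannot in general be computed exactly when the number $N$ of emitters is large. Eyles et al. estimate the correlation function $\mathcal G^{(2)}(t,0)$ by sampling small subsets of emitters, and find empirically that two such estimates tend to bracket it. Here we prove upper and lower bounds by sampling product-state trajectories of the whole ensemble. The bounds hold for arbitrary collective decay rates, dipole–dipole shifts and driving. For an inverted ensemble with moderate shifts, the error up to the superradiant delay time is $O(\sqrt{\gamma_0/\Gamma})$ on the natural scale of the intensity and coincidence rate. Here $\gamma_0$ is the single-emitter decay rate and $\Gamma$ is the largest collective one. No symmetry is assumed, and the constants depend neither on $N$ nor on the number of radiating modes. Under an explicit spectral condition, the controlled interval contains the burst. Subset sampling, by contrast, retains an error of order one at the Dicke burst, even with offset corrections.

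## I. Introduction

Excited emitters that share a radiation field can release their energy in a short burst [1]. The statistics of this light are described by the second-order correlation function $\mathcal G^{(2)}(t,0)$. Its exact evaluation involves a Hilbert space of dimension $2^N$.

Eyles, Lassalle, Stokes, Paniagua-Domínguez and Nazir [2] address this problem by solving small random subsets of the ensemble. They combine the pairwise method of Ref. [3] with an $m$-wise method. In their benchmarks the first usually overestimates $\mathcal G^{(2)}$ and the second underestimates it. Constant offsets reduce the error for an inverted array at $t=0$ to about 0.5%. The bracketing is empirical, and they report that it breaks down at small separations.

Other scalable approaches include cumulant expansions [4] and truncated Wigner methods [5]. Closest to this work, Zhang, Malz and Rabl [6] evolve each quantum-state-diffusion trajectory as a product state. They argue, with numerical support, that this becomes exact for large $N$.

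The rigorous descriptions of the burst known to us rely on permutation symmetry [7,8]. Mean-field theorems for monitored systems [9] concern identical, individually monitored particles over fixed times. The obstacle to a general result is that the burst is an instability. An error estimate seeded by vacuum fluctuations reaches order one just when the burst begins.

Here we give an error theory for the product-state method of Ref. [6] that overcomes this obstacle. The sampling rule is theirs, and the bounds are new. We drive an exact trajectory and a sampled trajectory with the same noise, and measure their distance with Pickl's counting functional [10], as Kolokoltsov did for individually monitored particles [9]. Two facts make the estimate work. Collective decay amplifies this distance no faster than its maximal gain $\Gamma$. The source of the distance vanishes quadratically near full inversion.

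Section II fixes the model. Section III describes the method and states the bounds. Section IV compares it with subset sampling, and Sec. V summarises the results and their limits. Proofs are in the appendices. All results are analytical.

## II. Theory

### A. Master equation

We use the model of Ref. [2]. With $\sigma_\mu=|g_\mu\rangle\langle e_\mu|$,

$$
\dot\rho=\mathcal L\rho=-i\Big[\sum_\mu h_\mu+\sum_{\mu\ne\nu}\Delta_{\mu\nu}\sigma_\mu^\dagger\sigma_\nu,\rho\Big]+\sum_{\mu\nu}\gamma_{\mu\nu}\Big(\sigma_\nu\rho\sigma_\mu^\dagger-\tfrac12\{\sigma_\mu^\dagger\sigma_\nu,\rho\}\Big).\tag{1}
$$

The single-emitter Hamiltonians $h_\mu$ contain any drive and detuning, and may depend on time. The matrices $\gamma\ge0$ and $\Delta$ are real and symmetric, with $\gamma_{\mu\mu}=\gamma_0$ and $\Delta_{\mu\mu}=0$. The initial state is a pure product state. We call the ensemble *inverted* if all emitters start excited and $h_\mu=0$.

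Writing $\|\cdot\|$ for the spectral norm, define

$$
\Gamma=\|\gamma\|,\qquad M=\frac{N\gamma_0}{\Gamma},\qquad \kappa^2=\max_\mu\sum_\nu\Delta_{\mu\nu}^2,\qquad K=\frac\gamma2+i\Delta .
$$

The number $M\in[1,N]$ is an effective count of bright modes. For any $J\ge\|\Delta\|$, set

$$
\Lambda=\Gamma+4J+\gamma_0/4,\qquad \gamma_1=\gamma_0+\kappa^2/J.\tag{2}
$$

If $\Delta=0$ we take $J=0$ and $\gamma_1=\gamma_0$. Sums of absolute values of the couplings never enter, which matters for oscillating long-range interactions.

### B. Correlation functions

Let $\ell=\gamma^{1/2}$ and $L_j=\sum_\mu\ell_{j\mu}\sigma_\mu$. The total intensity and coincidence rate are the expectations $G_k(t)$ of

$$
\hat G_1=\sum_jL_j^\dagger L_j,\qquad \hat G_2=\sum_{ij}L_i^\dagger L_j^\dagger L_jL_i .
$$

The quantity studied in Ref. [2] is $\mathcal G^{(2)}(t,0)=G_2/G_1^2$.

Let $\hat n=\sum_\mu\sigma_\mu\sigma_\mu^\dagger$ count the ground-state emitters, and put $\hat w=\hat n+M$. Reordering the operators gives

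$$
\hat G_1=\sum_{\mu\nu}\gamma_{\mu\nu}\sigma_\nu\sigma_\mu^\dagger+\gamma_0(N-2\hat n),\qquad
\gamma_0(N-2\hat n)\le\hat G_1\le\Gamma\hat w .\tag{3}
$$

Each $L_j$ raises $\hat w$ by one, so $\hat G_2\le\Gamma^2\hat w(\hat w+1)$. In particular $G_1\le2N\Gamma$, a ceiling whose scaling is studied in Ref. [11].

For an inverted ensemble we introduce the delay time, gain and envelope

$$
t_D=\frac{\ln(\Gamma/\gamma_0)}{\Gamma},\qquad a(t)=\frac{\gamma_0}{\Gamma}e^{\Gamma t}=e^{\Gamma(t-t_D)},\qquad I(t)=N\Gamma\min\{1,a(t)\}.
$$

Appendix C shows that $G_k\le CI^k$. Throughout, $C$ and $c$ are positive absolute constants that may change between occurrences.

## III. Application of the sampling method

### A. Method

A sample is a product state $P=\bigotimes_\mu p_\mu$, with $p_\mu=|\phi_\mu\rangle\langle\phi_\mu|$, which starts at $\rho(0)$. Denote the dipole by $s_\mu=\mathrm{tr}(\sigma_\mu p_\mu)$, the ground population by $g_\mu$, and the upper population by $u_\mu=1-g_\mu$. Purity gives $|s_\mu|^2=u_\mu g_\mu$.

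Draw complex Wiener processes with $dW_\mu d\bar W_\nu=\gamma_{\mu\nu}dt$ and $dW_\mu dW_\nu=0$. Then integrate the Itô equations

$$
\begin{aligned}
dp_\mu={}&\Big(-i[h_\mu,p_\mu]-[f_\mu\sigma_\mu^\dagger-\bar f_\mu\sigma_\mu,p_\mu]+\gamma_0\sigma_\mu p_\mu\sigma_\mu^\dagger-\tfrac{\gamma_0}2\{\sigma_\mu^\dagger\sigma_\mu,p_\mu\}\Big)dt\\
&+\big[(\sigma_\mu-s_\mu)p_\mu\,d\bar W_\mu+\text{h.c.}\big],\qquad f_\mu=\sum_{\nu\ne\mu}K_{\mu\nu}s_\nu .
\end{aligned}\tag{4}
$$

Each is a single-emitter state-diffusion equation [12], so $p_\mu$ stays pure. The estimates are

$$
\tilde G_k=\mathbb E\,\mathrm{tr}(P\hat G_k),\qquad \tilde{\mathcal G}^{(2)}=\tilde G_2/\tilde G_1^2 .
$$

To evaluate them, split $\sigma_\mu\phi_\mu$ into $s_\mu\phi_\mu$ and an orthogonal part of norm $u_\mu$. With $r=s^\dagger\gamma s$, this gives $\mathrm{tr}(P\hat G_1)=r+\gamma_0\sum_\mu u_\mu^2$ and

$$
\begin{aligned}
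\mathrm{tr}(P\hat G_2)={}&r^2-2\,\mathrm{Re}\sum_\mu\bar s_\mu^2(\gamma s)_\mu^2+\sum_{\mu\nu}\gamma_{\mu\nu}^2\bar s_\mu^2s_\nu^2+\sum_{\mu\ne\nu}(\gamma_0^2+\gamma_{\mu\nu}^2)u_\mu^2u_\nu^2\\
&+2\sum_\mu u_\mu^2\Big[\gamma_0r+|(\gamma s)_\mu|^2-4\gamma_0\mathrm{Re}\,\bar s_\mu(\gamma s)_\mu+2\gamma_0^2|s_\mu|^2\Big].
\end{aligned}
$$

A time step and an evaluation each cost $O(N^2)$ operations. Our bounds refer to the exact solution of Eq. (4) and do not include time-step error.

### B. Upper and lower bounds

The same samples determine the error budget

$$
\mathcal E(t)=2\gamma_1\int_0^te^{\Lambda(t-t')}\sum_\mu\mathbb E\,g_\mu(t')^2\,dt'.\tag{5}
$$

**Theorem 1.** For every model (1) and every $t\ge0$,

$$
|G_1-\tilde G_1|\le\epsilon_1:=8\Gamma\sqrt{(N+M)\mathcal E},\qquad
|G_2-\tilde G_2|\le\epsilon_2:=42\Gamma^2\sqrt{(N+M)^3\mathcal E}.
$$

Consequently, whenever $\tilde G_1>\epsilon_1$,

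$$
\frac{\tilde G_2-\epsilon_2}{(\tilde G_1+\epsilon_1)^2}\le\mathcal G^{(2)}(t,0)\le\frac{\tilde G_2+\epsilon_2}{(\tilde G_1-\epsilon_1)^2}.\tag{6}
$$

The proof is in Appendices A and B. Every quantity in the two bounds is determined by averages of bounded functions of the samples. No exact benchmark is needed.

### C. Convergence

For an inverted ensemble the error can be bounded before any sampling is done. We call the shifts *moderate* if

$$
\Gamma\ge2\gamma_0,\qquad\|\Delta\|\le\Gamma/5,\qquad\kappa^2\le\Gamma\gamma_0.\tag{7}
$$

The last condition asks of $\Delta$ a row bound that $\gamma$ always satisfies, since $(\gamma^2)_{\mu\mu}\le\Gamma\gamma_0$.

**Theorem 2.** For an inverted ensemble, $k=1,2$ and all $t\ge0$,

$$
|G_k-\tilde G_k|\le C\,\varepsilon(t)\,I(t)^k,\tag{8}
$$

where one may take

(a) $\varepsilon=\sqrt{\gamma_1t\max\{1,a\}}\;e^{(\Lambda-\Gamma)t/2}$ for arbitrary shifts;

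(b) $\varepsilon=\sqrt{\gamma_0/\Gamma}\,\max\{\sqrt a,a\}$ for moderate shifts.

If $G_1\ge\beta I$ with $0<\beta\le1$, and $\varepsilon\le c\beta$, then

$$
|\mathcal G^{(2)}-\tilde{\mathcal G}^{(2)}|\le C\varepsilon/\beta^3.\tag{9}
$$

The standard error of $\tilde G_k$ from $S$ independent samples is at most $CI^k/\sqrt S$.

For moderate shifts, therefore, $\varepsilon\le\sqrt{\gamma_0/\Gamma}$ throughout $0\le t\le t_D$. As $\Gamma/\gamma_0\to\infty$, it still tends to zero at any fixed multiple of $t_D$ below $3/2$. For $\Delta=0$, case (a) extends this to any multiple below $2$.

These statements are most useful when the intensity follows its envelope. That is decided by a quantity computed from $N\times N$ matrices:

$$
\eta=\min_{0\le t\le t_D}\frac{\mathrm{tr}\big(\gamma\,e^{Kt}e^{K^\dagger t}\big)}{N\gamma_0e^{\Gamma t}}\in(0,1].
$$

**Theorem 3.** Consider an inverted ensemble with moderate shifts. Whenever $a(t)\le c\eta$,

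$$
G_1\ge\tfrac14\eta I,\qquad|\mathcal G^{(2)}-\tilde{\mathcal G}^{(2)}|\le C\eta^{-3}\sqrt{\gamma_0/\Gamma}.
$$

If $\gamma_0/\Gamma\le c\eta$, the intensity thus reaches $c\eta^2N\Gamma/4$ before $t_D$. If also $\Delta=0$, then

$$
|\mathcal G^{(2)}-\tilde{\mathcal G}^{(2)}|\le C\eta^{-9}\sqrt{\gamma_0/\Gamma}\,\max\{1,e^{4\Gamma(t-t_D)}\}\tag{10}
$$

at every time for which the right-hand side is at most one.

Both theorems are proved in Appendix C.

For $\eta$ bounded below, the bound (10) vanishes uniformly on $[0,1.1\,t_D]$ as $\Gamma/\gamma_0\to\infty$. This interval contains both the rise and the fall of a burst. The intensity first reaches a fixed fraction of its ceiling. Since $\int G_1dt\le N$, it is then at most $10N\Gamma/\ln(\Gamma/\gamma_0)$ at some time in $[t_D,1.1\,t_D]$.

## IV. Comparison of sampling methods

### A. Inverted array

At $t=0$ a single product-state sample is exact, so no offset is needed. At later times the methods differ more sharply. A subset of $m$ emitters has emitted nothing by time $t$ with probability $e^{-m\gamma_0t}$. Since $\gamma_0t_D\to0$ as $\Gamma/\gamma_0\to\infty$, a subset of fixed size is still in its initial state when the full ensemble bursts.

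**Proposition 4.** Take $\gamma_{\mu\nu}=\gamma_0$, $\Delta=0$ and $t=t_D$. Let $N\to\infty$ with $2\le m=o(N/\ln N)$. Up to terms that vanish, the values are as follows.

| Method | $\mathcal G^{(2)}(t_D,0)$ |
|---|---|
| Exact | $1.11\ldots$ |
| Product-state sampling | exact value $+\,O(N^{-1/2})$ |
| $m$-wise | $2-2/m$ |
| $m$-wise with offset | $2-1/m$ |
| Pairwise, with or without offset | $2$ |

The derivation is in Appendix D. The corrected $m$-wise estimate lies above the exact value for every $m\ge2$, so it is not a lower bound. For $m=6$, as used in Ref. [2], the corrected methods give the interval $[1.83,2]$, which misses the exact value.

The convergence of product-state sampling does not depend on Dicke symmetry. For $\Delta=0$,

$$
\eta=\mathrm{tr}\big(\gamma\,e^{(\gamma-\Gamma)t_D}\big)/\mathrm{tr}\,\gamma\ \ge\ 1/M .
$$

Emitters at arbitrary positions in a resonant, strongly damped ring cavity have $\gamma_{\mu\nu}=\gamma_0\cos k(x_\mu-x_\nu)$ and $\Delta=0$. Then $M\le2$, and Eq. (10) gives an error $O(N^{-1/2})$ for every configuration up to $t_D+O(1/\Gamma)$.

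The number of bright modes may also be extensive. Consider a free-space chain of spacing $d\ll\lambda$ with transverse dipoles, and neglect the shifts. Its decay matrix is Toeplitz. The symbol is $\frac{3\lambda\gamma_0}{8d}(1+y^2)$ for $|y|<1$ and zero otherwise, where $y$ is the wavenumber in units of $2\pi/\lambda$ [13]. Szegő's eigenvalue distribution theorem gives, as $N\to\infty$, $\Gamma\to3\lambda\gamma_0/4d$ and

$$
\eta\to\frac34\int_0^1(1+y^2)\,e^{-\Gamma t_D(1-y^2)/2}\,dy\ \ge\ \frac{c}{\ln(\lambda/d)} .
$$

For all sufficiently long chains, the error up to $t_D$ is therefore $O(\sqrt{d/\lambda})$ up to logarithms.

Larger shifts shorten the controlled interval. Suppose $\|\Delta\|\le\theta\Gamma$ and $\kappa^2\le\theta\Gamma\gamma_0$ for any fixed $\theta$. Equation (3) and $\langle\hat n\rangle\le Na$ (Appendix C) allow $\beta=e^{-\Gamma t}/2$ while $a\le1/4$. With $J=\theta\Gamma$, Theorem 2(a) then bounds the error in $\mathcal G^{(2)}$ by

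$$
C\sqrt{\gamma_0t}\;e^{(3+2\theta)\Gamma t+\gamma_0t/8}.
$$

This vanishes as a power of $\gamma_0/\Gamma$ for $t\le t_D/(7+4\theta)$.

### B. Coherently driven array

The drive does not appear in the constants of Theorem 1. Using only $g_\mu\le1$,

$$
\mathcal E(t)/N\le2(\gamma_1/\Lambda)(e^{\Lambda t}-1).
$$

As $\Lambda/\gamma_1\to\infty$, the errors $\epsilon_k$ are thus $o((N\Gamma)^k)$ up to any fixed fraction, less than one, of $\Lambda^{-1}\ln(\Lambda/\gamma_1)$. This holds for any drive strength and pulse shape. The budget grows with time, so the bounds give no information about the steady state.

## V. Summary

Product-state sampling yields proven upper and lower bounds on $\mathcal G^{(2)}(t,0)$ for the full master equation of Ref. [2]. For inverted ensembles with moderate shifts, the intensity and coincidence rate converge beyond the delay time, uniformly in size and geometry. For $\Delta=0$ and $\eta$ bounded below, the normalised correlation function converges through the burst. Subset sampling can have an error of order one there.

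The results have the following limits.

- The constants are conservative. The theorems concern large $\Gamma/\gamma_0$, and we do not expect Eq. (6) to be informative during the decay of an $8\times8$ array.
- With many bright modes, $\mathcal G^{(2)}-1$ may be smaller than the error bound.
- Driven steady states are not covered.
- For free-space arrays with their full shifts, Theorem 1 holds, but we have not shown that the bounds remain narrow up to the peak.

## References

[1] R. H. Dicke, Phys. Rev. **93**, 99 (1954).

[2] D. Eyles, E. Lassalle, A. Stokes, R. Paniagua-Domínguez and A. Nazir, arXiv:2601.21254.

[3] S. Ribeiro, T. F. Cutler, C. S. Adams and S. A. Gardiner, arXiv:2103.06600.

[4] O. Rubies-Bigorda, S. Ostermann and S. F. Yelin, Phys. Rev. Research **5**, 013091 (2023).

[5] C. D. Mink and M. Fleischhauer, SciPost Phys. **15**, 233 (2023); E. Guardiola-Navarrete, S. Cardenas-Lopez and A. Asenjo-Garcia, arXiv:2608.00341.

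[6] X. H. H. Zhang, D. Malz and P. Rabl, arXiv:2505.13401 and arXiv:2510.13671.

[7] D. Malz, R. Trivedi and J. I. Cirac, Phys. Rev. A **106**, 013716 (2022).

[8] N. S. Bassler, arXiv:2504.13646; D. Bostan, arXiv:2611.41890.

[9] V. N. Kolokoltsov, arXiv:2008.07375; G. Guo, arXiv:2606.29557.

[10] P. Pickl, Lett. Math. Phys. **97**, 151 (2011).

[11] W.-K. Mok, A. Poddar, E. Sierra, C. C. Rusconi, J. Preskill and A. Asenjo-Garcia, arXiv:2406.00722.

[12] N. Gisin and I. C. Percival, J. Phys. A **25**, 5677 (1992).

[13] A. Asenjo-Garcia, M. Moreno-Cardoner, A. Albrecht, H. J. Kimble and D. E. Chang, Phys. Rev. X **7**, 031024 (2017).

[14] F. Otto and C. Villani, J. Funct. Anal. **173**, 361 (2000).

[15] V. Degiorgio, Opt. Commun. **2**, 362 (1971).

## Appendix A: Distance between exact and sampled trajectories

Using the same noise as in Eq. (4), define the exact trajectory by

$$
d\varrho=\mathcal L\varrho\,dt+\sum_\nu\big[(\sigma_\nu-\langle\sigma_\nu\rangle)\varrho\,d\bar W_\nu+\text{h.c.}\big],\qquad\varrho(0)=\rho(0).
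$$

This is the standard state-diffusion unravelling [12]. The state $\varrho=|\psi\rangle\langle\psi|$ stays pure, and $\mathbb E\varrho=\rho$. In this appendix, brackets denote expectations in $\psi$. Put

$$
q_\mu=1-p_\mu,\qquad x_\mu=\langle q_\mu\rangle,\qquad X=\sum_\mu x_\mu .
$$

**Lemma 1.** $\mathbb EX(t)\le\mathcal E(t)$.

### 1. Local basis

Suppress the emitter index. At a given instant, choose a phase $\omega$ such that $\phi=\sqrt u|e\rangle+\omega\sqrt g|g\rangle$. Let

$$
\chi=-\bar\omega\sqrt g|e\rangle+\sqrt u|g\rangle,\qquad b=|\phi\rangle\langle\chi|,\qquad v=-g\bar\omega^2 .
$$

In the basis $(\phi,\chi)$,

$$
\sigma=\begin{pmatrix}s&v\\u&-s\end{pmatrix},\qquad
\sigma^\dagger\sigma=\begin{pmatrix}u&-s\\-\bar s&g\end{pmatrix},\qquad s\bar v=-g\bar s .
$$

Define $D=ub^\dagger+vb$ and $\delta=\sigma-s=D-2sq$. Matrix multiplication gives $\delta p=ub^\dagger$, $[\sigma^\dagger,p]=\bar vb^\dagger-ub$, and

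$$
\sigma^\dagger p\sigma+\sigma p\sigma^\dagger-\{\sigma^\dagger\sigma,p\}+u(b\delta+\delta^\dagger b^\dagger)=(u^2+g^2)q.\tag{A1}
$$

### 2. Drift of the distance

Apply Itô's rule to $\mathrm{tr}(\varrho p_\mu)$. The terms containing $h_\mu$ cancel, and the drift is

$$
\begin{aligned}
&2\,\mathrm{Re}\sum_{\nu\ne\mu}K_{\mu\nu}\langle[\sigma_\mu^\dagger,p_\mu]\delta_\nu\rangle
+\gamma_0\big\langle(\sigma^\dagger p\sigma+\sigma p\sigma^\dagger-\{\sigma^\dagger\sigma,p\})_\mu\big\rangle\\
&\qquad+2\,\mathrm{Re}\sum_\nu\gamma_{\mu\nu}\big\langle u_\mu b_\mu(\delta_\nu-\langle\delta_\nu\rangle)\big\rangle .
\end{aligned}
$$

The last term is the covariation of the two trajectories.

For $\nu\ne\mu$, the operator terms proportional to $\gamma_{\mu\nu}$ combine through $[\sigma^\dagger,p]+2ub=D^\dagger$. Also $D_\mu^\dagger\delta_\nu=\delta_\nu D_\mu^\dagger$. We add and subtract the diagonal of this sum, and use Eq. (A1). The drift of $X$ is then $T_1+T_2+T_3$, with

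$$
\begin{aligned}
T_1&=-\sum_{\mu\nu}\gamma_{\mu\nu}\,\mathrm{Re}\big[\langle\delta_\nu D_\mu^\dagger\rangle-2u_\mu\langle b_\mu\rangle\langle\delta_\nu\rangle\big],\\
T_2&=\gamma_0\sum_\mu\big\langle\big(\tfrac12\delta D^\dagger+\tfrac12D\delta^\dagger-(u^2+g^2)q\big)_\mu\big\rangle,\\
T_3&=2\,\mathrm{Im}\sum_{\mu\ne\nu}\Delta_{\mu\nu}\big\langle(\bar vb^\dagger-ub)_\mu\delta_\nu\big\rangle .
\end{aligned}
$$

### 3. Collective decay

For families of vectors, write $(\xi,\xi')_\gamma=\sum_{\mu\nu}\gamma_{\mu\nu}\langle\xi_\nu|\xi'_\mu\rangle$. Take

$$
\xi_\mu=\delta_\mu^\dagger\psi,\qquad\xi'_\mu=(u_\mu\zeta_\mu-\bar s_\mu q_\mu)\psi,\qquad\zeta_\mu=\langle b_\mu\rangle .
$$

Since $D^\dagger=\delta^\dagger+2\bar sq$, completing the square gives

$$
T_1=-(\xi,\xi)_\gamma+2\,\mathrm{Re}(\xi,\xi')_\gamma\le(\xi',\xi')_\gamma\le\Gamma\sum_\mu\|\xi'_\mu\|^2 .
$$

At each site, $|\zeta|^2\le x(1-x)$ and $2ux|\zeta||s|\le u^2x^2+ug|\zeta|^2$. Hence

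$$
\|\xi'\|^2\le u^2|\zeta|^2+ugx+2ux|\zeta||s|\le u|\zeta|^2+ugx+ux^2\le u(1+g)x\le x .
$$

Thus $T_1\le\Gamma X$.

The single-site operator in $T_2$ is

$$
\begin{pmatrix}g^2&gs\\g\bar s&-g^2\end{pmatrix}\le2g^2+ug\,q .
$$

Indeed, the difference has nonnegative diagonal entries and determinant $3g^4$. Therefore $T_2\le2\gamma_0\sum_\mu g_\mu^2+\gamma_0X/4$.

### 4. Coherent shifts

Define $X_u=\sum u_\mu^2x_\mu$, $X_g=\sum g_\mu^2x_\mu$ and $X_s=\sum u_\mu g_\mu x_\mu$, so that $X_u+X_g+2X_s=X$. Insert $\delta=ub^\dagger+vb-2sq$ into $T_3$.

The terms with one $b$ and one $b^\dagger$ sum to Hermitian operators. They do not contribute.

The terms containing $q_\nu$ are bounded by Cauchy–Schwarz by

$$
4J\big(\sqrt{X_u}+\sqrt{X_g}\big)\sqrt{X_s}\le2JX .
$$

The remaining terms are bounded by $4|\sum_\mu\langle Q_\mu u_\mu b_\mu\rangle|$, where $Q_\mu=\sum_\nu\Delta_{\mu\nu}v_\nu b_\nu$. Because $[b,b^\dagger]\le1$,

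$$
\sum_\mu\|Q_\mu^\dagger\psi\|^2\le\sum_\mu\|Q_\mu\psi\|^2+\kappa^2\sum_\nu g_\nu^2\le J^2X_g+\kappa^2\sum_\nu g_\nu^2 .
$$

Their contribution is therefore at most

$$
4\sqrt{X_u}\Big(J^2X_g+\kappa^2\sum_\nu g_\nu^2\Big)^{1/2}\le2JX+\frac{2\kappa^2}J\sum_\nu g_\nu^2 .
$$

Altogether, the drift of $X$ is at most $\Lambda X+2\gamma_1\sum_\mu g_\mu^2$. All coefficients are bounded, so the noise terms have zero mean. Since $X(0)=0$, Gronwall's inequality proves Lemma 1. ∎

## Appendix B: From the distance to the correlation functions

We interpolate between $\varrho$ and $P$ along a semigroup, in the spirit of Ref. [14]. Let $\varrho_\tau$ be obtained from $\varrho$ by replacing each emitter, independently and with probability $1-e^{-\tau}$, by $p_\mu$. Then

$$
\varrho_0=\varrho,\qquad\varrho_\infty=P,\qquad\sum_\mu\mathrm{tr}(q_\mu\varrho_\tau)=e^{-\tau}X .
$$

Define $w_j=\sup_\tau\mathbb E\,\mathrm{tr}(\hat w^j\varrho_\tau)$.

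**Lemma 2.** $|G_1-\tilde G_1|\le8\Gamma\sqrt{w_1\mathbb EX}$ and $|G_2-\tilde G_2|\le42\Gamma^2\sqrt{w_3\mathbb EX}$.

Since $\hat w\le N+M$, Lemmas 1 and 2 imply Theorem 1.

### 1. A general observable

For each $\mu$, any Hermitian operator $A$ can be written as

$$
A=A'_\mu+\sigma_\mu^\dagger B_\mu+B_\mu^\dagger\sigma_\mu+\sigma_\mu^\dagger\sigma_\mu Z_\mu ,
$$

where $A'_\mu$, $B_\mu$ and $Z_\mu$ act on the other emitters. With brackets now referring to $\varrho_\tau$,

$$
-\partial_\tau\langle A\rangle=\sum_\mu\big\langle\delta_\mu^\dagger B_\mu+B_\mu^\dagger\delta_\mu+(\sigma_\mu^\dagger\sigma_\mu-u_\mu)Z_\mu\big\rangle .
$$

Split $\delta^\dagger=(ub-\bar sq)+(\bar vb^\dagger-\bar sq)$. The first part has norm $\sqrt u$ and is unchanged by multiplication by $q$ on the right. The second has norm $\sqrt g$ and is unchanged by multiplication by $q$ on the left. Hence

$$
|\langle\delta^\dagger B\rangle|\le\langle q\rangle^{1/2}\Big(\sqrt{u\langle BB^\dagger\rangle}+\sqrt{g\langle B^\dagger B\rangle}\Big)\le\langle q\rangle^{1/2}\langle\{B,B^\dagger\}\rangle^{1/2}.
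$$

Similarly, $\sigma^\dagger\sigma-u=V+V^\dagger$, where $V=-sb+\frac12(g-u)q=Vq$ has norm $1/2$. So

$$
|\langle(\sigma^\dagger\sigma-u)Z\rangle|\le\langle q\rangle^{1/2}\langle Z^2\rangle^{1/2}.
$$

Apply Cauchy–Schwarz over emitters and over the noise, and use $\int_0^\infty e^{-\tau/2}d\tau=2$. This gives

$$
|\mathbb E\,\mathrm{tr}A(\varrho-P)|\le2\sqrt{\mathbb EX}\,\sup_\tau\Big[2\Big(\mathbb E\sum_\mu\langle\{B_\mu,B_\mu^\dagger\}\rangle\Big)^{1/2}+\Big(\mathbb E\sum_\mu\langle Z_\mu^2\rangle\Big)^{1/2}\Big].\tag{B1}
$$

### 2. Intensity

For $A=\hat G_1$ we have $Z_\mu=\gamma_0$ and $B_\mu=F_\mu:=\sum_{\nu\ne\mu}\gamma_{\mu\nu}\sigma_\nu$.

Since $\|\gamma-\gamma_0\|\le\Gamma$, we have $\sum_\mu F_\mu F_\mu^\dagger\le\Gamma^2\hat n$. Also $[F_\mu^\dagger,F_\mu]\le(\gamma^2)_{\mu\mu}\le\Gamma\gamma_0$. Therefore

$$
\sum_\mu F_\mu F_\mu^\dagger\le\Gamma^2\hat w,\qquad\sum_\mu F_\mu^\dagger F_\mu\le\Gamma^2\hat w,\qquad N\gamma_0^2\le\Gamma^2\hat w.\tag{B2}
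$$

Equation (B1) gives the first claim, because $2(2\sqrt2+1)<8$.

### 3. Coincidence rate

Fix $\mu$, and let $L'_j=L_j-\ell_{j\mu}\sigma_\mu$ and $\hat G'_1=\sum_jL_j'^\dagger L'_j$. As in Eq. (3), $\hat G_1'\le\Gamma\hat w$. Expanding $\hat G_2$ with $\sigma_\mu^2=0$ gives

$$
B_\mu=2\sum_jL_j'^\dagger F_\mu L'_j,\qquad Z_\mu=2\gamma_0\hat G'_1+2F_\mu^\dagger F_\mu .
$$

Cauchy–Schwarz gives $F_\mu^\dagger F_\mu\le\gamma_0\hat G'_1$. Both sums in Eq. (B1) commute with $\hat w$, so it suffices to consider a unit vector $\xi$ with $\hat w\xi=w\xi$, where $w\ge1$.

On this eigenspace $0\le Z_\mu\le4\gamma_0\Gamma w$. Hence $\sum_\mu Z_\mu^2\le16\Gamma^4w^3$.

Let $F^\#$ denote either $F$ or $F^\dagger$. We have

$$
F^\#_\mu L'_j=F^\#_\mu L_j-\ell_{j\mu}\sigma_\mu F^\#_\mu .
$$

The triangle inequality, with Eqs. (3) and (B2), gives

$$
\Big(\sum_{\mu j}\|F^\#_\mu L'_j\xi\|^2\Big)^{1/2}\le\Gamma\sqrt{w+1}\sqrt{\Gamma w}+\sqrt{\gamma_0}\,\Gamma\sqrt w\le(1+\sqrt2)\Gamma^{3/2}w .
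$$

The row of operators $(L_j'^\dagger)_j$ maps the eigenspace $w'+1$ to the eigenspace $w'$ with norm at most $\sqrt{\Gamma w'}$. Here $w'=w+1\le2w$ for $B_\mu$, and $w'=w-1$ for $B_\mu^\dagger$. Thus

$$
\sum_\mu\big(\|B_\mu\xi\|^2+\|B_\mu^\dagger\xi\|^2\big)\le12(1+\sqrt2)^2\Gamma^4w^3\le70\,\Gamma^4w^3 .
$$

Equation (B1) gives the second claim, because $2(2\sqrt{70}+4)<42$. ∎

## Appendix C: Estimates for the inverted ensemble

### 1. Moments

The Hamiltonian conserves $\hat n$, and each emission raises it by one. For any function $\Phi$, therefore,

$$
\partial_t\langle\Phi(\hat w)\rangle_\rho=\big\langle\hat G_1[\Phi(\hat w+1)-\Phi(\hat w)]\big\rangle_\rho .
$$

Take $\Phi(w)=w(w+1)\cdots(w+j-1)$. Equation (3) gives $\partial_t\langle\Phi\rangle_\rho\le j\Gamma\langle\Phi\rangle_\rho$, so

$$
\langle\hat w^j\rangle_\rho\le\langle\Phi(\hat w)\rangle_\rho\le\Phi(M)e^{j\Gamma t}\le j!\,(Na)^j.\tag{C1}
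$$

Together with $\hat w\le2N$, this proves $G_k\le CI^k$.

For the samples, Eq. (4) becomes

$$
\begin{aligned}
ds_\mu&=\big[(1-2g_\mu)(Ks)_\mu-\gamma_0u_\mu s_\mu\big]dt+u_\mu^2\,dW_\mu-s_\mu^2\,d\bar W_\mu,\\
dg_\mu&=\big[\gamma_0u_\mu^2+2\,\mathrm{Re}\,\bar s_\mu(Ks)_\mu\big]dt+2u_\mu\mathrm{Re}(\bar s_\mu dW_\mu).
\end{aligned}\tag{C2}
$$

The process $y=M+\sum_\mu g_\mu$ has drift $\mathrm{tr}(P\hat G_1)\le\Gamma y$. Its quadratic variation grows at a rate at most $2\Gamma y$. Hence

$$
\partial_t\mathbb Ey^j\le j\Gamma\,\mathbb Ey^j+j(j-1)\Gamma\,\mathbb Ey^{j-1}.
$$

Since $M\ge1$, induction gives $\mathbb Ey\le Na$ and $\mathbb Ey^j\le C(Na)^j$ for $j\le4$.

In the state $P$, the count $\hat n$ is a sum of independent Bernoulli variables. So $\mathrm{tr}(P\hat w^j)\le Cy^j$ for $j\le4$. In $\varrho_\tau$, the count is stochastically dominated by the sum of independent counts drawn from $\varrho$ and from $P$. Using also $y\le2N$ and $\hat w\le2N$, we obtain

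$$
w_j\le C(I/\Gamma)^j,\qquad\mathbb Ey^j\le C(I/\Gamma)^j\qquad(j\le4).\tag{C3}
$$

### 2. Comparison with linear amplification

Let $d\alpha=K\alpha\,dt+dW$ with $\alpha(0)=0$, and define

$$
Y=\sum_\mu\big(|s_\mu-\alpha_\mu|^2+g_\mu^2\big).
$$

**Lemma 3.** For moderate shifts, $\mathbb EY\le CNa^2$.

*Proof.* Since $K+K^\dagger=\gamma$, we have $\|e^{Kt}\|\le e^{\Gamma t/2}$. The vector $\alpha$ is Gaussian, with covariance $e^{Kt}e^{K^\dagger t}-1$. Each row of $K$ has squared norm at most $\frac54\Gamma\gamma_0$, so

$$
\mathbb E|(K\alpha)_\mu|^2\le\tfrac54\Gamma^2a .
$$

From $\alpha_\mu=W_\mu+\int_0^t(K\alpha)_\mu dt'$ and $\gamma_0t\le a$, it follows that $\mathbb E|\alpha_\mu|^2\le Ca$. The corresponding fourth moments are at most $C\Gamma^4a^2$ and $Ca^2$.

Purity gives $Y=\sum_\mu(g_\mu-2\,\mathrm{Re}\,\bar\alpha_\mu s_\mu+|\alpha_\mu|^2)$. By Eq. (C2), the drift of $Y$ is

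$$
(s-\alpha)^\dagger\gamma(s-\alpha)+4\sum_\mu g_\mu\mathrm{Re}\,\bar\alpha_\mu(Ks)_\mu+\gamma_0\sum_\mu\big(1-u_\mu^2+2u_\mu\mathrm{Re}\,\bar\alpha_\mu s_\mu\big).
$$

The first term is at most $\Gamma\|s-\alpha\|^2$. The last is at most $\gamma_0\sum_\mu(3g_\mu+|\alpha_\mu|^2)$, whose mean is at most $C\gamma_0Na\le C\Gamma Na^2$.

In the middle term, write $Ks=K(s-\alpha)+K\alpha$. At each site, Young's inequality and $g\le1$ give

$$
\begin{aligned}
4g|\alpha||K(s-\alpha)|&\le\frac{|K(s-\alpha)|^2}{2\Gamma}+\Gamma g^2+16\Gamma|\alpha|^4,\\
4g|\alpha||K\alpha|&\le\frac\Gamma2g^2+\frac8\Gamma|\alpha|^2|K\alpha|^2 .
\end{aligned}
$$

Since $\|K\|\le\Gamma$, we conclude that

$$
\partial_t\mathbb EY\le\tfrac32\Gamma\,\mathbb EY+C\Gamma Na^2 .
$$

The source grows at rate $2\Gamma$ and $Y(0)=0$, so integration proves the lemma. ∎

### 3. Proof of Theorem 2

Lemmas 1 and 2 and Eq. (C3) give

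$$
|G_k-\tilde G_k|\le CI^k\big[\mathcal E/(N\min\{1,a\})\big]^{1/2}.
$$

For case (a), use $\mathbb E\sum g_\mu^2\le\mathbb Ey\le Na$ in Eq. (5). This gives

$$
\mathcal E\le2\gamma_1t\,Na\,e^{(\Lambda-\Gamma)t}.
$$

For case (b), choose $J=\Gamma/5$. Then $\Lambda\le1.925\,\Gamma<2\Gamma$ and $\gamma_1\le6\gamma_0$. Lemma 3 gives

$$
\mathcal E\le C\gamma_0N\int_0^te^{\Lambda(t-t')}a(t')^2dt'\le CN(\gamma_0/\Gamma)a^2 .
$$

This proves Eq. (8) in both cases.

If $\varepsilon\le c\beta$, then $\tilde G_1\ge\beta I/2$. Using $G_2\le CI^2$,

$$
|\mathcal G^{(2)}-\tilde{\mathcal G}^{(2)}|\le\frac{|G_2-\tilde G_2|}{\tilde G_1^2}+G_2\big|G_1^{-2}-\tilde G_1^{-2}\big|\le\frac{C\varepsilon}{\beta^3}.
$$

Finally, $\mathrm{tr}(P\hat G_k)\le C\Gamma^ky^k$. The bound on the standard error follows from Eq. (C3). ∎

### 4. Proof of Theorem 3

For $t\le t_D$, set

$$
R_{\rm lin}=\mathbb E\,\alpha^\dagger\gamma\alpha+N\gamma_0=\mathrm{tr}(\gamma e^{Kt}e^{K^\dagger t})\ge\eta N\Gamma a .
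$$

The quantities $\tilde G_1$ and $R_{\rm lin}$ are the mean squared norms of the vectors $(\ell s,\sqrt{\gamma_0}\,u)$ and $(\ell\alpha,\sqrt{\gamma_0}\,\mathbf 1)$. By the triangle inequality and Lemma 3,

$$
\big|\sqrt{\tilde G_1}-\sqrt{R_{\rm lin}}\big|\le\sqrt{\Gamma\,\mathbb EY}\le C\sqrt{N\Gamma}\,a .
$$

For $a\le c\eta$, this implies $\tilde G_1\ge\eta I/2$. In Theorem 2(b) we have $\varepsilon=\sqrt{a\gamma_0/\Gamma}\le a$. Taking $c$ small enough therefore gives $G_1\ge\eta I/4$, and Eq. (9) applies with $\beta=\eta/4$.

Now let $\Delta=0$, and put $\hat F_\mu=\sum_\nu\gamma_{\mu\nu}\sigma_\nu$. The master equation gives

$$
\dot G_1=\sum_j\langle L_j^\dagger[\hat G_1,L_j]\rangle_\rho=\sum_\mu\langle\hat F_\mu^\dagger[\sigma_\mu^\dagger,\sigma_\mu]\hat F_\mu\rangle_\rho\ge-\sum_\mu\langle\hat F_\mu^\dagger\hat F_\mu\rangle_\rho\ge-\Gamma G_1 .
$$

Integrating from the time at which $a=c\eta$ shows that

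$$
G_1\ge c\eta^3I/\max\{1,a\}
$$

at all later times. The same bound holds at earlier times by the first part of the proof. Substitution in Eq. (9) yields Eq. (10). For $C$ large enough, requiring the right-hand side of Eq. (10) to be at most one ensures both $\gamma_0/\Gamma\le c\eta$ and $\varepsilon\le c\beta$. ∎

## Appendix D: Subset sampling in the Dicke limit

The limiting Dicke pulse is known [7,15]. We include the short derivation needed for Proposition 4.

The number $n$ of emitted photons is a birth process with rate $\gamma_0(N-n)(n+1)$. Moreover,

$$
G_1=\gamma_0\mathbb E[(N-n)(n+1)],\qquad G_2=\gamma_0^2\mathbb E[(N-n)(N-n-1)(n+1)(n+2)].\tag{D1}
$$

Fix $0<\theta<1$. The time $T$ needed to reach $n_\theta=\lceil\theta N\rceil$ satisfies

$$
\Gamma T=\frac N{N+1}\sum_{j=0}^{n_\theta-1}\Big(\frac{E_j}{j+1}+\frac{E_j}{N-j}\Big),
$$

where the $E_j$ are independent unit exponentials.

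The first sum has the law of the maximum of $n_\theta$ unit exponentials. After subtraction of $\ln n_\theta$, it converges in law to $-\ln\xi$, where $\xi$ is a unit exponential. The second sum converges in probability to $-\ln(1-\theta)$. Thus

$$
\Gamma(T-t_D)\to\ln\frac{\theta}{(1-\theta)\xi},\qquad\text{and hence}\qquad\frac{n(t_D)}N\to\frac\xi{1+\xi}
$$

in law. Bounded convergence gives $G_k/(N\Gamma)^k\to\mathbb E[\xi^k(1+\xi)^{-2k}]$.

Let $z=\mathbb E(1+\xi)^{-1}=0.596347\ldots$ Integration by parts gives

$$
\mathbb E(1+\xi)^{-j-1}=\big[1-\mathbb E(1+\xi)^{-j}\big]/j .
$$

The two limits are therefore $2z-1$ and $(8-13z)/6$, so

$$
\mathcal G^{(2)}(t_D,0)\to\frac{8-13z}{6(2z-1)^2}=1.11\ldots
$$

The product-state entry follows from Eq. (10), since $\eta=1$ and $\Gamma=N\gamma_0$.

Every $m$-emitter subset obeys Eq. (D1) with $N$ replaced by $m$. By assumption, $m\gamma_0t_D=m\ln N/N\to0$, so $n=0$ with probability tending to one. Equation (C1), applied to the subset, gives

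$$
\mathbb E[(n+1)(n+2)]\le2e^{2m\gamma_0t_D}\to2 .
$$

The contributions of $n\ge1$ to $G_k/(m\gamma_0)^k$ consequently vanish. The $m$-wise estimate is therefore $2(1-1/m)+o(1)$. Adding the offset $1/m-1/N$ of Ref. [2] gives $2-1/m+o(1)$.

The state of a pair likewise tends to the inverted state. There the pairwise numerator is $4\gamma_0^2$. The denominator, with single-emitter terms removed, is $2\gamma_0^2$. The pairwise estimate thus tends to $2$, and its offset $1/N$ vanishes. ∎
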